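\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{\Alph{assu}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Surv}{\mathcal{S}}

\begin{document}

\title{A law of large numbers for branching Markov processes in a space-time random environment, at any strength of the disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a branching population structured by a trait in $\R^d$. The reproduction law is a stationary random function of the trait, renewed at each unit of time. The trait along a typical ancestral lineage is then a directed polymer, for which neither eigenelements nor drift conditions are available. We assume moment bounds and a smoothness condition on the mutation kernel. In every dimension and at any strength of the disorder, we prove that survival is possible if and only if the free energy of the polymer is positive, and that on survival the population size stays forever within constant factors of its mean given the environment. We obtain a law of large numbers for the empirical distribution of ancestral trajectories, uniformly in time, as the number of founders grows. In dimension one, for order-preserving kernels, the lineages are ergodic, and a Kesten--Stigum theorem and an almost sure law of large numbers hold with a single founder. The results apply to branching Brownian motion with random division and death rates.
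\end{abstract}

\paragraph*{A.M.S. classification:} 60J80, 60K37, 60F15,  82D60, 92D25.

\section{Introduction}

This article deals with the long-time behaviour of a branching population in which every individual carries a trait and reproduces according to a law that depends randomly on both time and trait. We ask whether the size of the population and the empirical distribution of its ancestral trajectories can still be computed from first moments, as they can in a stable environment.

Laws of large numbers of this kind are usually derived from a mixing property of the first moment semigroup. In a constant environment, we refer to \cite{AH,EHK} for arguments based on eigenelements, to \cite{Guy,BDMT} for arguments based on a tagged lineage, to \cite{BBC,AD} for recent results under $L\log L$ conditions, and to \cite{JS} for results beyond positive recurrence. For varying or random environments, see \cite{AK} for one type and \cite{BCN,Ban,Lig} for several types. Our starting point is the work of Marguet \cite{Mar}, who dispensed with spectral theory by working with the \emph{auxiliary process}, the time-inhomogeneous Markov process that describes a typical lineage. She proved an $L^2$ law of large numbers for ancestral trajectories when this process satisfies drift and minorization conditions, together with second moment bounds. In her example, the environment multiplies the division rates of all traits by a common factor, and the mean population size is explicit.

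The situation changes when the environment favours different traits at different times. The mean population size $Z_n$ given the environment is then the partition function of a directed polymer, and the auxiliary process is the polymer itself \cite{Com}. Such populations have mostly been studied on $\mathbb Z^d$, by comparing their size $N_n$ with its mean $\bE Z_n$ over the environment. When $N_n$ is of the order of $\bE Z_n$, the population is diffusive \cite{Yos,HNY}. This \emph{weak disorder} phase requires $d\ge3$ and small fluctuations. In the complementary \emph{strong disorder} phase the population localizes \cite{HY}. See \cite{Shi} for a Brownian model. In strong disorder, the sharpest comparison between $N_n$ and $Z_n$ that we know of is due to Comets and Yoshida \cite{CY}. They related survival to the sign of the free energy $\Psi=\lim n^{-1}\log Z_n$ and identified the exponential growth rate, that is, $\log N_n=\log Z_n+o(n)$. Garet and Marchand \cite{GM} proved extinction when $\Psi=0$. An error $o(n)$ is too large to say anything about the fluctuations of $\log N_n$ or about the empirical measure.

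We replace this error by $O(1)$ for traits in $\R^d$, and we deduce laws of large numbers. The general model is given in Section \ref{sec:model}. In its simplest instance:
\begin{itemize}
\item the landscape $(q_k(y))_{y\in\R^d}$ of generation $k$ is a stationary field of offspring laws, and the landscapes of different generations are independent and identically distributed;
\item an individual of generation $k-1$ with trait $x$ mutates to $y$ with a smooth density $p(y-x)$;
\item it is then replaced by a number of children of trait $y$ drawn from $q_k(y)$.
\end{itemize}
No decay of spatial correlations is required. Let $Q^n$ be the law of the auxiliary process with horizon $n$, and let
\[
\mu_n(F)=\frac1{N_n}\sum_{u\in V_n}F(X^u_0,\dots,X^u_n)
\]
be the empirical distribution of the ancestral trajectories of generation $V_n$. We prove that survival is possible exactly when $\Psi>0$, and that in every dimension
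\begin{equation}\label{eq:main}
0<\inf_n\frac{N_n}{Z_n}\le\sup_n\frac{N_n}{Z_n}<\infty\qquad\text{almost surely on survival.}
\end{equation}
With $\ell$ founders, $\mu_n(F)-Q^n(F)$ is of order $\ell^{-1/2}$ in $L^2$, uniformly in $n$ and in $|F|\le1$. With one founder and $d=1$, under a monotonicity condition, $N_n/Z_n$ converges and
\begin{equation}\label{eq:main2}
\mu_n(F_n)-Q^n(F_n)\xrightarrow[n\to\infty]{}0\qquad\text{almost surely on survival.}
\end{equation}
Here the bounded functions $F_n$ may depend on the environment, and on all of the trajectory except a short initial part.

Let us indicate the difficulty. An individual with trait $x$ at time $s$ is expected to contribute a fraction $Z_{s,t}(x)/Z_t$ of the mean population at time $t$. We need this fraction to be exponentially small in $s$, uniformly in $t$. This would fail if the polymer of length $t$ began with a costly excursion, which an actual population could not follow, in order to reach a good region later. Concentration of $\log Z_t$ only excludes excursions much longer than $\sqrt t$. To exclude the others, we shift the landscapes of successive generations against each other. This shows that $x\mapsto\log Z_{s,t}(x)$ is almost convex at every spatial scale. A function that is almost convex at every scale and sublinear at infinity is almost constant.

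Several ingredients come from earlier work. Shear transformations are used for polymers in continuous space in \cite{BL,BD}, and the combination of curvature and concentration across scales goes back to Newman \cite{New}. The concentration argument is that of \cite{CSY,LW}. The decomposition of the empirical measure into martingale increments is classical, see \cite{AH,BBC}.

\begin{rem}
The results have two limitations that we wish to point out.
\begin{enumerate}
\item For $d\ge2$ and one founder, we show that $\mu_n$ is approximated by a mixture of polymer measures started from an early generation. This gives \eqref{eq:main2} as soon as the polymer forgets its starting point. We do not prove that it does, and to our knowledge this is open in strong disorder.
\item The shift argument needs a continuous trait space. We make no claim about the lattice model, where the corresponding regularity of the free energy is unknown in general.
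\end{enumerate}
\end{rem}

\paragraph*{Outline.} Section \ref{sec:model} describes the process and the assumptions. Section \ref{sub:aux} states the results on the auxiliary process and Section \ref{sub:lln} those on the population. The proofs are in Section \ref{sub:proofs}. Section \ref{sec:ex} applies the results to a dividing population with a Brownian trait and to the model above.

\paragraph*{Notation.} For $u\in V_n$ and $k\le n$, $X^u_k$ is the trait of the ancestor of $u$ in generation $k$, and $X^u=X^u_n$. We write $N_n(F)=\sum_{u\in V_n}F(X_0^u,\dots,X_n^u)$, and we set $\mu_n=0$ if $N_n=0$. The survival event is $\Surv=\{N_n\ge1\text{ for all }n\}$. The law of the environment $\omega$ is $\bP$, the law of the population given $\omega$ is $\PP^\omega$, and the joint law is $\PP$. Constants $C$ are deterministic, while constants $C_\omega$ depend on the environment and are $\bP$-a.s.\ finite. Both may change from line to line.

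\section{The branching process and its environment}\label{sec:model}

\paragraph*{The environment.} Let $(\tau_x)_{x\in\R^d}$ be a measurable, measure-preserving action of $\R^d$ on a probability space. The environment $\omega=(\omega_k)_{k\ge1}$ is a sequence of independent samples from this space.

\paragraph*{Reproduction.} Given $\omega$, individuals reproduce independently. The traits of the children of an individual of generation $k-1$ with trait $x$ form a finite point process $\Xi_{k,x}$. The law of $\Xi_{k,x}$, translated by $-x$, is a fixed measurable function of $\tau_x\omega_k$. Unless stated otherwise there is one founder, with trait $0$.

\begin{assu}\label{A}
There are constants $A\ge1$ and $\kappa,c_0>0$, a positive continuous probability density $p$ with $p(z)\le Ae^{-2c_0|z|}$, and positive measurable functions $P_k(x,y)=P(\tau_x\omega_k,y-x)$ and $m_k(y)=m(\tau_y\omega_k)$, such that:
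\begin{enumerate}
\item the intensity of $\Xi_{k,x}$ is $P_k(x,y)m_k(y)\,dy$;
\item $A^{-1}p(y-x)\le P_k(x,y)\le Ap(y-x)$;
\item the function $(x,y)\mapsto\log P_k(x,y)+\frac\kappa2(|x|^2+|y|^2)$ is convex.
\end{enumerate}
\end{assu}

The factor $m_k$ may be unbounded and needs no regularity.

\begin{assu}\label{B}
There is a function $b_k(y)=b(\tau_y\omega_k)\ge m_k(y)$ such that, for all measurable $g\ge0$,
\[
\E^\omega\big[\Xi_{k,x}(g)^2\big]\le\int P_k(x,y)b_k(y)g(y)^2\,dy .
\]
Moreover, $\bE[b_1(0)+m_1(0)^2+m_1(0)^{-1}]<\infty$.
\end{assu}

The next assumption is only needed to prove extinction when the free energy vanishes. Let $\theta(x)=\PP^\omega(\Xi_{1,x}=0)$.

\begin{assu}\label{C}
We have $\PP(N_1=1)<1$. Almost surely, $\theta$ is either positive everywhere or zero everywhere.
\end{assu}

Assumptions \ref{A}, \ref{B} and \ref{C} are in force throughout Section \ref{sec:asymp}.

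\paragraph*{The auxiliary process.} For $s\le t$, the mean number of descendants at time $t$ of an individual with trait $x$ at time $s$ is
\[
Z_{s,t}(x)=\int\prod_{k=s+1}^tP_k(x_{k-1},x_k)m_k(x_k)\,dx_{s+1}\cdots dx_t,\qquad x_s=x .
\]
In particular $Z_{t,t}=1$. We set $Z_t=Z_{0,t}(0)$. The integrand divided by $Z_{s,t}(x)$ defines the law $Q^t_{s,x}$ of the auxiliary process $(Y_s,\dots,Y_t)$, and $Q^t=Q^t_{0,0}$. The Many-to-One formula reads
\begin{equation}\label{eq:mto}
\E^\omega[N_t(F)]=Z_t\,Q^t(F).
\end{equation}
For $s<n$, we also need the point-to-point kernel without its last weight,
\[
K_{s,n}(x,y)=\int\prod_{k=s+1}^nP_k(x_{k-1},x_k)\prod_{k=s+1}^{n-1}m_k(x_k)\,dx_{s+1}\cdots dx_{n-1},\qquad x_s=x,\ x_n=y .
\]
For $s<n\le t$, we have
\begin{equation}\label{eq:CK}
Z_{s,t}(x)=\int K_{s,n}(x,y)m_n(y)Z_{n,t}(y)\,dy .
\end{equation}
Under $Q^t_{s,x}$, the density of $Y_n$ is proportional to the integrand in \eqref{eq:CK}. Given the path up to time $n$, the rest of the path has law $Q^t_{n,Y_n}$.

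\paragraph*{The free energy.} Let $f(n)=\bE\log Z_n$, so that $\bE\log Z_{s,t}(x)=f(t-s)$. By Jensen's inequality, $f(n)$ is finite and at most $n\log\bE Z_1$. We have
\begin{equation}\label{eq:restart}
Z_{s+n}=Z_s\int Z_{s,s+n}(y)\,Q^s(Y_s\in dy),
\end{equation}
where $Q^s$ is independent of $(\omega_k)_{k>s}$. Jensen's inequality therefore gives $f(s+n)\ge f(s)+f(n)$, and we define
\[
\Psi=\lim_{n\to\infty}\frac{f(n)}n=\sup_{n\ge1}\frac{f(n)}n\in\R .
\]
Lemma \ref{lem:good} below shows that $n^{-1}\log Z_n\to\Psi$ almost surely.

\section{Asymptotic behaviour of the population}\label{sec:asymp}

We first state the properties of the auxiliary process that take the place of drift and minorization conditions. They hold whatever the sign of $\Psi$.

\subsection{Stability and ergodicity of the auxiliary process}\label{sub:aux}

The first result says that no trait has a large advantage over another one, however distant the horizon $t$.

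\begin{prop}\label{prop:flat}
For almost every $\omega$, there is $s_0<\infty$ such that
\begin{equation}\label{eq:flat}
|\log Z_{s,t}(x)-\log Z_{s,t}(0)|\le(s+|x|)^{4/5}\qquad\text{for all }t\ge s\ge s_0,\ x\in\R^d .
\end{equation}
Moreover, for all $s\ge0$, $x\in\R^d$ and $R<\infty$,
\begin{align}
H_s(x):=\sup_{t\ge s}\frac{Z_{s,t}(x)}{Z_t}&\le C_\omega\exp\big(-f(s)+C(s+|x|)^{4/5}\big),\label{eq:upper}\\
\inf_{t\ge s}\ \inf_{|x|\le R}\frac{Z_{s,t}(x)}{Z_t}&>0 .\label{eq:lower}
\end{align}
\end{prop}

We have not optimized the exponent $4/5$. In dimension one, we obtain ergodicity under the following monotonicity condition.

\begin{assu}\label{D}
We have $d=1$, and $P_k(x,y)P_k(x',y')\ge P_k(x,y')P_k(x',y)$ whenever $x\le x'$ and $y\le y'$.
\end{assu}

Let $\|\cdot\|_{[n,t]}$ denote the total variation distance between laws of $(Y_n,\dots,Y_t)$.

\begin{prop}\label{prop:ergo}
Under Assumption \ref{D}, for almost every $\omega$ and all $r\ge0$ and $x\in\R$, the ratio $Z_{r,t}(x)/Z_t$ has a limit in $(0,\infty)$ as $t\to\infty$, and
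\begin{equation}\label{eq:ergo}
\lim_{n\to\infty}\ \sup_{t\ge n}\|Q^t_{r,x}-Q^t\|_{[n,t]}=0 .
\end{equation}
\end{prop}

Results of this type are due to Bakhtin and Li \cite{BL} for Gaussian steps and landscapes with a finite range of dependence. See \cite{JR} for planar lattice polymers. As in these works, our proof relies on the ordering of paths in dimension one.

\subsection{Growth and laws of large numbers}\label{sub:lln}

\begin{thm}\label{thm:growth}
Let $d\ge1$. If $\Psi\le0$, the population dies out almost surely. If $\Psi>0$, then for almost every $\omega$ we have $\PP^\omega(\Surv)>0$,
\[
\E^\omega\Big[\sup_{n\ge0}\Big(\frac{N_n}{Z_n}\Big)^2\Big]<\infty,\qquad\text{and}\qquad\inf_{n\ge0}\frac{N_n}{Z_n}>0\quad\PP^\omega\text{-a.s.\ on }\Surv .
\]
\end{thm}

A sequence of measurable functions $F_n:(\R^d)^{n+1}\to[-1,1]$ is called \emph{admissible} if $F_n$ depends only on $(x_{r_n},\dots,x_n)$, where $r_n\le n$ and $r_n/\log n\to\infty$. The windows of fixed length considered in \cite{Mar} correspond to $r_n=n-T$. The exceptional set of environments below does not depend on the test functions, which may therefore be chosen in terms of $\omega$.

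\begin{thm}\label{thm:lln}
Let $d\ge1$ and $\Psi>0$. For almost every $\omega$, the following holds.
\begin{enumerate}
\item If there are $\ell$ founders with trait $0$, then
\[
\sup_{n\ge0}\ \sup_{|F|\le1}\E^\omega\big[(\mu_n(F)-Q^n(F))^2\big]\le\frac{C_\omega}\ell .
\]
\item If there is one founder and $(F_n)$ is admissible, then $\PP^\omega$-a.s.\ on $\Surv$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\left|\mu_n(F_n)-\frac{\sum_{u\in V_r}Z_{r,n}(X^u)\,Q^n_{r,X^u}(F_n)}{\sum_{u\in V_r}Z_{r,n}(X^u)}\right|=0 .
\]
\end{enumerate}
\end{thm}

By Theorem \ref{thm:growth}, the first statement is false when $\Psi\le0$. In dimension one we obtain the strong law.

\begin{cor}\label{cor:d1}
Suppose that Assumption \ref{D} holds and that $\Psi>0$. For almost every $\omega$, $N_n/Z_n$ converges $\PP^\omega$-a.s.\ and in $L^2(\PP^\omega)$ to a variable $W$, with $\E^\omega W=1$ and $\{W>0\}=\Surv$ a.s. For every admissible sequence $(F_n)$,
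\[
\frac1{N_n}\sum_{u\in V_n}F_n(X^u_0,\dots,X^u_n)-Q^n(F_n)\xrightarrow[n\to\infty]{}0\qquad\PP^\omega\text{-a.s.\ on }\Surv .
\]
\end{cor}

In any dimension, typical properties of the polymer pass to the population.

\begin{cor}\label{cor:transfer}
Let $d\ge1$. Almost surely on $\Surv$, $\log N_n-\log Z_n$ is bounded. Let $A_n$ be sets of trajectories depending measurably on $\omega$. If $Q^n(A_n)\to1$ in $\bP$-probability, then $\mu_n(A_n)\to1$ in $\PP$-probability on $\Surv$.
\end{cor}

Thus $\log N_n$ and $\log Z_n$ have the same fluctuations on every diverging scale. Likewise, if the polymer is confined with high probability to some region, or travels at least some distance, then so do almost all lineages.

\subsection{Proofs}\label{sub:proofs}

Call a positive function $\varphi$ on $\R^D$ \emph{regular} if $\log\varphi+\frac\kappa2|\cdot|^2$ is convex. By H\"older's inequality, an integral of regular functions against a nonzero positive measure is regular, provided it is finite almost everywhere. It is then finite everywhere, by convexity. Hence, almost surely, $Z_{s,t}$ is regular on $\R^d$ and $K_{s,n}$ is regular on $\R^{2d}$.

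A regular function is controlled by its values on $\mathbb Z^D$. Let $\Lambda(z)$ be the set of integer points within sup-distance $2$ of $z$. For $\alpha\in\R$,
\begin{equation}\label{eq:sample}
\varphi(z)\le C\max_{\Lambda(z)}\varphi,\qquad|\log\varphi(z)-\alpha|\le3\max_{\Lambda(z)}|\log\varphi-\alpha|+C .
\end{equation}
For the upper bounds, write $z$ as a convex combination of the corners of its unit cube. For the lower bound, let $z_0$ be the integer point nearest to $z$ and let $z'=2z_0-z$. Then use $\varphi(z)\varphi(z')\ge e^{-\kappa|z-z_0|^2}\varphi(z_0)^2$, and bound $\varphi(z')$ by the values at the corners of its cube.

Finally, Assumptions \ref{A} and \ref{B} and the independence of the $\omega_k$ give
\begin{equation}\label{eq:annealed}
\bE\big[K_{s,n}(x,y)(1+b_n(y))\big]\le e^{C(n-s)}p^{*(n-s)}(y-x)\le e^{C'(n-s)-c_0|y-x|}.
\end{equation}

\subsubsection{Estimates on the environment}

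\begin{lemma}\label{lem:conc}
There is $c_1>0$ such that, if $G=Z_{s,t}(x)$ or $G=K_{s,t}(x,y)$ with $1\le t-s\le n$, then
\[
\bP(|\log G-\bE\log G|>u)\le2e^{-c_1u^2/n},\qquad0\le u\le n .
\]
\end{lemma}

\begin{proof}
Write $G=\int\prod_{k=s+1}^tw_k\,d\nu$. Here $\nu$ is the finite deterministic measure on paths with density $\prod_kp(x_k-x_{k-1})$, and $w_k$ depends on the path and on $\omega_k$. There is a constant $A_1\ge1$ such that $\bE[w_k+1/w_k]\le A_1$ for every path. Let $G_k$ be obtained from $G$ by replacing $w_k$ by $1$. Then $G/G_k$ is the average of $w_k$ under a probability measure that does not involve $\omega_k$. By Jensen's inequality, the expectation of $\exp|\log(G/G_k)|$ over $\omega_k$ is at most $A_1$.

The $k$-th increment $d_k$ of the martingale $\bE[\log G\mid\omega_1,\dots,\omega_k]$ is unchanged if $\log G$ is replaced by $\log(G/G_k)$. Hence $\bE[e^{|d_k|}\mid\omega_1,\dots,\omega_{k-1}]\le A_1^2$. For $|\lambda|\le1$ we have $e^{\lambda z}\le1+\lambda z+\lambda^2e^{|z|}$, so the conditional mean of $e^{\lambda d_k}$ is at most $e^{A_1^2\lambda^2}$. Chernoff's bound with $\lambda=\pm u/(2A_1^2n)$ gives the result.
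\end{proof}

Let $a_n(y)=\bE\log K_{0,n}(0,y)$, so that $\bE\log K_{s,n}(x,y)=a_{n-s}(y-x)$. The next lemma is where the continuity of the trait space is used.

\begin{lemma}\label{lem:shear}
For all $n\ge1$ and $y,v\in\R^d$,
\begin{equation}\label{eq:shear}
a_n(y+v)+a_n(y-v)-2a_n(y)\ge-\kappa|v|^2/n .
\end{equation}
The function $a_n$ is continuous and tends to $-\infty$ at infinity. Its maximum satisfies $a_n^*\le f(n)+C$. With $\delta_n=a_n^*-a_n$, we have $\delta_n(y)\le C(n+|y|^2/n)$ and
\begin{equation}\label{eq:slope}
|a_n(y+v)-a_n(y)|\le|v|\sqrt{2\kappa\delta_n(y)/n}+\kappa|v|^2/(2n).
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality and \eqref{eq:annealed},
\[
\log p^{*n}(y)-Cn\le a_n(y)\le Cn-c_0|y| .
\]
So $a_n$ is finite and tends to $-\infty$. Also $a_n(0)\ge-Cn$, because $p$ is bounded below near $0$. Since $K_{0,n}$ is regular, $a_n+\frac\kappa2|\cdot|^2$ is convex, and $a_n$ is continuous. From $K_{0,n}(0,y)\le A^2Z_{n-1}$ and $f(n-1)\le f(n)-f(1)$, we get $a_n^*\le f(n)+C$.

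Let $w=v/n$. In the integral defining $K_{0,n}(0,y\pm v)$, substitute $x_k\pm kw$ for $x_k$. The sequence $(\tau_{\pm kw}\omega_k)_k$ has the same law as $\omega$. Therefore $K_{0,n}(0,y\pm v)$ has the same law as
\[
K^\pm=\int\prod_{k=1}^nP_k(x_{k-1}\mp w,x_k)\prod_{k=1}^{n-1}m_k(x_k)\,dx_1\cdots dx_{n-1},\qquad x_0=0,\ x_n=y .
\]
By Assumption \ref{A}, $P_k(x-w,x')P_k(x+w,x')\ge e^{-\kappa|w|^2}P_k(x,x')^2$. The Cauchy--Schwarz inequality gives $K^+K^-\ge e^{-\kappa|v|^2/n}K_{0,n}(0,y)^2$. Taking logarithms and expectations proves \eqref{eq:shear}.

Put $\lambda=\kappa/n$. By \eqref{eq:shear}, $a_n+\frac\lambda2|\cdot|^2$ is convex. So for each $y$ there is $\xi$ such that
\[
0\le\delta_n(y+v)\le\delta_n(y)-\xi\cdot v+\tfrac\lambda2|v|^2\qquad\text{for all }v .
\]
The choice $v=\xi/\lambda$ gives $|\xi|^2\le2\lambda\delta_n(y)$. Hence $\delta_n(y+v)\le(\sqrt{\delta_n(y)}+\sqrt{\lambda/2}\,|v|)^2$, that is, $\sqrt{\delta_n}$ is $\sqrt{\lambda/2}$-Lipschitz. This implies \eqref{eq:slope}. Together with $\delta_n(0)\le Cn$, it also gives the bound on $\delta_n(y)$.
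\end{proof}

\begin{lemma}\label{lem:good}
There is a deterministic $L\ge1$ such that, almost surely, the following holds for all large $n$.
\begin{enumerate}
\item[(a)] $|\log Z_{s,t}(x)-f(t-s)|\le Cn^{3/5}$ for $0\le s\le t\le n$ and $|x|\le n$.
\item[(b)] $|\log K_{s,n}(x,y)-a_{n-s}(y-x)|\le Cn^{3/5}$ for $0\le s\le n/2$ and $|x|,|y|\le Ln$.
\item[(c)] $\int_{|y|>Ln}K_{s,n}(x,y)b_n(y)e^{c_0|y|/2}\,dy\le e^{-n}Z_{s,n}(x)$ for $0\le s<n$ and $|x|\le n$.
\item[(d)] $\int K_{0,n}(x,y)b_n(y)\,dy\le\exp(f(n)+Cn^{3/5})$ for $|x|\le1$.
\item[(e)] $\int m_n(y)^2e^{-|y|^{4/5}}dy\le n^2$ and $\int_{|y|\le Ln}m_n(y)\,dy\le n^{d+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:conc} with $u=n^{3/5}$ to all $s\le t\le n$ and all integer points $|x|\le n+2\sqrt d$. There are polynomially many of these, so the Borel--Cantelli lemma applies. Then use \eqref{eq:sample}. Item (b) is proved in the same way, for any fixed $L$. Indeed, by Lemma \ref{lem:shear}, $a_{n-s}(y-x)$ changes by at most $C$ when $(x,y)$ is replaced by a point of $\Lambda((x,y))$.

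By (a) and $f(k)\ge kf(1)$, the quantity $Z_{s,n}(x)$ in (c) is at least $e^{-C_1n}$ for large $n$, where $C_1=|f(1)|+1$. By \eqref{eq:annealed}, for $|x|\le n+2\sqrt d$, the integral in (c) has mean at most $e^{Cn-c_0Ln/4}$, with $C$ independent of $L$. Choose $L$ so that this is at most $e^{-(C_1+3)n}$. By Markov's inequality and the Borel--Cantelli lemma, the integral is eventually at most $e^{-(C_1+2)n}$ at integer points. It is regular in $x$, and (c) follows from \eqref{eq:sample}.

Given $\omega_1,\dots,\omega_{n-1}$, the integral in (d) has mean at most $CZ_{0,n-1}(x)$. It is therefore eventually at most $n^2Z_{0,n-1}(x)$ at each integer point. Now (d) follows from (a) and \eqref{eq:sample}. Item (e) follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:flat}}

Fix $\omega$ as in Lemma \ref{lem:good}. The rest of this proof is deterministic, and no threshold or constant depends on $t$.

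\paragraph*{Step 1. A consequence of \eqref{eq:flat} at time $n$.} Let $n$ be large and $t\ge n$. Suppose that
\begin{equation}\label{eq:hyp}
|\log Z_{n,t}(y)-\log Z_{n,t}(0)|\le(n+|y|)^{4/5}\qquad\text{for all }y .
\end{equation}
We claim that, for $s<n$ and $|x|\le n$,
\begin{equation}\label{eq:loc}
Q^t_{s,x}(|Y_n|>Ln)\le e^{-n/2},\qquad\Big|\log\frac{Z_{s,t}(x)}{Z_{n,t}(0)}-f(n-s)\Big|\le Cn^{4/5}.
\end{equation}
Split the integral \eqref{eq:CK} at $|y|=Ln$. For $|y|>Ln$ we have $(n+|y|)^{4/5}\le c_0|y|/2$. By (c) and $m_n\le b_n$, the outer part is at most $e^{-n}Z_{s,n}(x)Z_{n,t}(0)$. Again by (c), the integral of $K_{s,n}(x,\cdot)m_n$ over $|y|\le Ln$ lies between $Z_{s,n}(x)/2$ and $Z_{s,n}(x)$. So the inner part is within a factor $e^{Cn^{4/5}}$ of $Z_{s,n}(x)Z_{n,t}(0)$. Together with (a), this proves \eqref{eq:loc}.

\paragraph*{Step 2. Approximate convexity at every scale.} Let $s_0$ be a large integer and fix $t\ge s_0$. We prove \eqref{eq:flat} by downward induction on $s$. It is trivial for $s=t$. Let $s_0\le s<t$ and assume \eqref{eq:hyp} for all $n\in(s,t]$. Put $U=\log Z_{s,t}$. We claim that
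\begin{equation}\label{eq:convex}
U(x+v)+U(x-v)-2U(x)\ge-CR^{3/4}\qquad\text{whenever }R\ge s\text{ and }|x|,|v|\le R .
\end{equation}
Let $n=\lceil R^{5/4}\rceil$. Since $s_0$ is large, $n\ge2R\ge2s$. Both $n^{3/5}$ and $R^2/n$ are at most $2R^{3/4}$. If $n>t$, then \eqref{eq:convex} follows from (a). If $n\le t$, then (b) and \eqref{eq:shear} give, for $|y|\le Ln$,
\[
K_{s,n}(x,y)\le e^{CR^{3/4}}\big(K_{s,n}(x+v,y)\,K_{s,n}(x-v,y)\big)^{1/2}.
\]
By the first part of \eqref{eq:loc} and the Cauchy--Schwarz inequality,
\[
Z_{s,t}(x)\le2\int_{|y|\le Ln}K_{s,n}(x,y)m_n(y)Z_{n,t}(y)\,dy\le2e^{CR^{3/4}}\big(Z_{s,t}(x+v)Z_{s,t}(x-v)\big)^{1/2}.
\]
This is \eqref{eq:convex}. The induction hypothesis enters only through the factor $2$, so the constant does not deteriorate along the induction.

\paragraph*{Step 3. Summing over scales.} Fix $x$, and let $R=s+|x|$ and $u_j=2^{-j}(U(2^jx)-U(0))$. Apply \eqref{eq:convex} at scale $2^jR$, with centre and increment both equal to $2^jx$. This gives
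\[
u_{j+1}-u_j\ge-C2^{-j/4}R^{3/4}.
\]
By (a) with $n=\lceil2^jR\rceil$, we have $u_j\to0$ as $j\to\infty$. Summing over $j$ yields $U(x)-U(0)=u_0\le CR^{3/4}$. The same bound holds for $-x$, and \eqref{eq:convex} with centre $0$ gives
\[
U(x)-U(0)\ge-(U(-x)-U(0))-CR^{3/4}.
\]
Hence $|U(x)-U(0)|\le CR^{3/4}$. This is at most $R^{4/5}$ if $s_0$ is large enough, which completes the induction. In particular, \eqref{eq:loc} holds for all $t\ge n\ge s_0$.

\paragraph*{Step 4. The ratios.} Let $s\ge0$ and $|x|\le R$, and put $n=\lceil\max(s+1,R,s_0)\rceil$. If $t\ge n$, apply \eqref{eq:loc} to $(s,x)$ and to $(0,0)$. If $s\le t<n$, apply (a). In both cases, with $k=\min(n,t)$,
\[
\Big|\log\frac{Z_{s,t}(x)}{Z_t}-f(k-s)+f(k)\Big|\le Cn^{4/5}.
\]
This gives \eqref{eq:lower}, since $k$ takes finitely many values. Taking $R=|x|$ and using $f(k-s)-f(k)\le-f(s)$ gives \eqref{eq:upper}.\qed

\subsubsection{Proof of Proposition \ref{prop:ergo}}

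\paragraph*{Step 1. A window containing the polymer.} Fix integers $r\ge0$ and $R\ge1$, and a rational $\varepsilon>0$. For $n>r$, put $k=n-r$ and $K=K_{r,n}$. Let $I=[y^-,y^+]$ be the convex hull of the deterministic compact set $\{\delta_k\le\varepsilon k\}$.

Let $n$ be large, $|x|\le R$, $|y|\le Ln$ and $y\notin I$. By (b) and Lemma \ref{lem:shear},
\[
K(x,y)\le\exp\big(f(k)-\varepsilon k+Cn^{3/5}\big).
\]
By \eqref{eq:flat} and (e), these $y$ contribute at most $\exp(f(k)-\varepsilon k+Cn^{4/5})Z_{n,t}(0)$ to $Z_{r,t}(x)$ in \eqref{eq:CK}. Comparing with \eqref{eq:loc}, we obtain, almost surely,
\begin{equation}\label{eq:window}
\sup_{t\ge n}\ \sup_{|x|\le R}Q^t_{r,x}(Y_n\notin I)\xrightarrow[n\to\infty]{}0 .
\end{equation}

\paragraph*{Step 2. The kernel almost factorizes on the window.} The inequality in Assumption \ref{D} is preserved when kernels are composed with respect to a positive measure. This is the Cauchy--Binet formula for $2\times2$ determinants, see \cite{Kar}. So $K$ satisfies it. In other words, the increment of $\log K$ over any rectangle is nonnegative. These increments are additive, so the increment over a subrectangle of $[-R,R]\times I$ is at most
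\[
\Theta_n^\varepsilon=\log\frac{K(R,y^+)K(-R,y^-)}{K(-R,y^+)K(R,y^-)}\ge0 .
\]
Since $\delta_k(y^\pm)\le\varepsilon k$, \eqref{eq:slope} gives
\[
\bE\Theta_n^\varepsilon=a_k(y^+-R)-a_k(y^++R)+a_k(y^-+R)-a_k(y^--R)\le4R\sqrt{2\kappa\varepsilon}+2\kappa R^2/k .
\]
By Fatou's lemma, $\inf_\varepsilon\liminf_n\Theta^\varepsilon_n=0$ almost surely.

Let $\eta\in(0,1/2)$. We can thus choose $\varepsilon$ and $n$, depending on $\omega$, such that both $\Theta_n^\varepsilon$ and the left-hand side of \eqref{eq:window} are at most $\eta$. For $x,x'\in[-R,R]$, there is then a number $\gamma$ such that $|\log(K(x',y)/K(x,y))-\gamma|\le\eta$ for all $y\in I$. By \eqref{eq:CK} and the Markov property, for every $t\ge n$,
\[
\Big|\log\frac{Z_{r,t}(x')}{Z_{r,t}(x)}-\gamma\Big|\le C\eta,\qquad\|Q^t_{r,x'}-Q^t_{r,x}\|_{[n,t]}\le C\eta .
\]
Since $\gamma$ does not depend on $t$ and $\eta$ is arbitrary, $Z_{r,t}(x')/Z_{r,t}(x)$ converges as $t\to\infty$. Also, $\sup_{t\ge n}\|Q^t_{r,x'}-Q^t_{r,x}\|_{[n,t]}$ is nonincreasing in $n$, so it tends to $0$, locally uniformly in $(x,x')$.

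\paragraph*{Step 3. Different starting times.} Let $r\ge1$. Under $Q^t$, the path after time $r$ follows a mixture of the laws $Q^t_{r,y}$. The mixing density is at most $K_{0,r}(0,y)m_r(y)H_r(y)$. This function does not depend on $t$, and it is a.s.\ integrable by \eqref{eq:upper} and \eqref{eq:annealed}. So Step 2 gives \eqref{eq:ergo}. Finally,
\[
\frac{Z_t}{Z_{r,t}(x)}=\int K_{0,r}(0,y)m_r(y)\frac{Z_{r,t}(y)}{Z_{r,t}(x)}\,dy .
\]
By \eqref{eq:lower}, the ratio under the integral is at most a constant times $H_r(y)$. The integral therefore converges, by dominated convergence. The limit is positive and finite by \eqref{eq:upper} and \eqref{eq:lower}.\qed

\subsubsection{Demographic fluctuations}

Let $\mathcal F_s$ be generated by the first $s$ generations. For a function $F$ of trajectories up to time $t$, set
\[
M^t_s(F)=\frac{\E^\omega[N_t(F)\mid\mathcal F_s]}{Z_t},\qquad D^t_s(F)=M^t_s(F)-M^t_{s-1}(F).
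\]
The sequence $N_t/Z_t$ is not a martingale in general. The second item of the next lemma takes the place of Doob's inequality.

\begin{lemma}\label{lem:fluct}
Let $\Psi>0$. For almost every $\omega$, the following holds for all $s\ge1$, all $\ell\ge1$ and any $\ell$ founders with traits $x_1,\dots,x_\ell$ in the closed unit ball.
\begin{enumerate}
\item For $t\ge s$ and $|F|\le1$, we have $\E^\omega[D^t_s(F)^2]\le C_\omega\ell e^{-\Psi s/2}$.
\item There is a variable $D^*_s$ with $\E^\omega[(D_s^*)^2]\le C_\omega\ell e^{-\Psi s/2}$, such that $|D^t_s(F)|\le D_s^*$ for all $t>s$ and all $|F|\le1$ that depend only on the times $s+1,\dots,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_s(y)=\sum_{i\le\ell}K_{0,s}(x_i,y)b_s(y)$. For each constant $C_2$, there are $C$ and $C_\omega$ such that
\begin{equation}\label{eq:J}
\int J_s(y)e^{C_2|y|^{4/5}}dy\le C_\omega\ell\exp\big(f(s)+Cs^{4/5}\big),\qquad s\ge1 .
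\end{equation}
For large $s$, use (d) on $|y|\le Ls$, and (c) and (a) on $|y|>Ls$. For each of the remaining $s$, the integral for one founder is a.s.\ finite by \eqref{eq:annealed} and regular in the founder's trait, hence bounded on the unit ball.

Given $\mathcal F_{s-1}$, $D_s^t(F)$ is a sum over $v\in V_{s-1}$ of independent terms. Each term is the centred version of $\Xi_{s,X^v}(g_v)$, for a function $g_v$ with $|g_v|\le H_s$. By Assumption \ref{B}, \eqref{eq:upper} and \eqref{eq:J},
\[
\E^\omega[D_s^t(F)^2]\le\int J_s(y)H_s(y)^2dy\le C_\omega\ell\exp\big(-f(s)+Cs^{4/5}\big).
\]
The first item follows, since $f(s)/s\to\Psi>0$.

For $F$ as in the second item, let $h(y)=Z_{s+1,t}(y)Q^t_{s+1,y}(F)/Z_t$. Then $|h|\le H_{s+1}$ and
\[
M^t_s(F)=\int\rho_s(y)m_{s+1}(y)h(y)\,dy,\qquad\text{where }\rho_s(y)=\sum_{u\in V_s}P_{s+1}(X^u,y).
\]
The function $\rho_s$ depends on neither $t$ nor $F$. With $\Delta_s=\rho_s-\E^\omega[\rho_s\mid\mathcal F_{s-1}]$, we may therefore take
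\[
D_s^*=\int|\Delta_s(y)|\,m_{s+1}(y)H_{s+1}(y)\,dy .
\]
By the Cauchy--Schwarz inequality and (e),
\[
(D_s^*)^2\le C_\omega s^2\int\Delta_s(y)^2H_{s+1}(y)^2e^{|y|^{4/5}}dy .
\]
Assumption \ref{B} gives $\E^\omega[\Delta_s(y)^2]\le A^2\int J_s(z)p(y-z)^2dz$. Moreover, $\int p(y-z)^2e^{C|y|^{4/5}}dy\le C'e^{C|z|^{4/5}}$. Using \eqref{eq:upper}, \eqref{eq:J} and $f(s+1)\ge f(s)+f(1)$, we obtain
\[
\E^\omega[(D_s^*)^2]\le C_\omega\ell s^2\exp\big(-f(s)+Cs^{4/5}\big).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:growth}}

Let $\mathcal G_r$ be generated by $\mathcal F_r$ and $\omega_1,\dots,\omega_r$. Under $\PP$, the later environment is independent of $\mathcal G_r$, and its law is invariant under translations. In Steps 1 to 3, we assume that $\Psi>0$.

\paragraph*{Step 1. Upper bound.} With $\ell$ founders in the unit ball, Lemma \ref{lem:fluct} and Minkowski's inequality give
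\begin{equation}\label{eq:max}
\sup_{t\ge0}\Big|\frac{N_t}{Z_t}-M_0^t(1)\Big|\le S:=\sum_{s\ge1}\big(D_s^*+|D_s^s(1)|\big),\qquad\E^\omega[S^2]\le C_\omega\ell .
\end{equation}
For one founder at $0$, we have $M_0^t(1)=1$, so $\sup_tN_t/Z_t\in L^2(\PP^\omega)$. Since $N_t/Z_t$ has mean $1$, dominated convergence shows that $\PP^\omega(\Surv)>0$.

\paragraph*{Step 2. Lower bound with positive probability.} Let $G=\{\inf_tN_t/Z_t>0\}$. With $\ell$ founders in the unit ball, \eqref{eq:lower} gives $M_0^t(1)\ge\ell/C_\omega$ for all $t$. By \eqref{eq:max} and Chebyshev's inequality, $\PP^\omega(G^c)\le C_\omega/\ell$. Hence there is a deterministic $\ell$ such that $\PP(G)\ge1/2$ for any $\ell$ founders in the unit ball.

Return to one founder. We claim that there are $r$ and $z$ such that, with positive probability, at least $\ell$ individuals of $V_r$ lie in the unit ball centred at $z$. Otherwise, for every $r\ge1$, at most $C\ell r^d$ individuals of $V_r$ would lie in $\{|y|\le Lr\}$. By (c), this would give $Z_r\le C\ell r^d$ for large $r$, which contradicts $\Psi>0$.

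On this event, and given $\mathcal G_r$, the descendants of $\ell$ such individuals ensure that $\inf_{t\ge r}N_t/Z_{r,t}(z)>0$ with probability at least $1/2$. By \eqref{eq:lower}, $G$ then holds. So $\pi:=\PP(G)>0$.

\paragraph*{Step 3. Lower bound on survival.} On $\{N_r\ge1\}$, choose $u\in V_r$ in a $\mathcal G_r$-measurable way, and let $N^u_t$ be the number of its descendants at time $t$. Given $\mathcal G_r$, the event $\inf_{t\ge r}N^u_t/Z_{r,t}(X^u)>0$ has probability $\pi$. By \eqref{eq:lower}, it implies $G$. Thus $\PP(G\mid\mathcal G_r)\ge\pi$ for all $r$ on $\Surv$. By L\'evy's zero-one law, $G$ holds almost surely on $\Surv$.

\paragraph*{Step 4. Survival implies $\Psi>0$.} Suppose that $\PP(\Surv)>0$. If $\theta(0)=0$ a.s., then $Z_1\ge1$, with strict inequality with positive probability by Assumption \ref{C}. So $\Psi\ge f(1)>0$.

Assume now that $\beta=\bP(\theta(0)>0)$ is positive. Given $k$, choose $\eta\in(0,1)$ such that $k\,\bP(0<\theta(0)<\eta)\le\beta/2$. By Assumption \ref{C} and stationarity, for any $k$ points, $\theta$ is at least $\eta$ at all of them with probability at least $\beta/2$. Thus $\PP(N_{n+1}=0\mid\mathcal G_n)\ge\eta^k\beta/2$ on $\{N_n\le k\}$. By L\'evy's zero-one law, $N_n\to\infty$ a.s.\ on $\Surv$. By Fatou's lemma, $\delta:=\bP(Z_n\to\infty)$ is positive.

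We conclude by adapting an argument of Kesten \cite{Kes} for stationary sums. Choose $j\ge1$ such that
\[
\bP(Z_n\ge4e/\delta\text{ for all }n\ge j)\ge\delta/2 .
\]
Let $\gamma_s$ be the $Q^s$-probability that $Z_{s,s+n}(Y_s)\ge4e/\delta$ for all $n\ge j$. By independence, $\bE\gamma_s\ge\delta/2$, and so $\bP(\gamma_s\ge\delta/4)\ge\delta/4$. By the reverse Fatou lemma, the set $T=\{s:\gamma_s\ge\delta/4\}$ has positive upper density with positive probability. For $s\in T$, \eqref{eq:restart} gives $Z_{s+n}\ge eZ_s$ for all $n\ge j$. Apply this along a subset of $T\cap[0,n]$ chosen greedily with gaps at least $j$. For $n\ge\min T$, we get
\[
\log Z_{n+j}\ge\log Z_{\min T}+|T\cap[0,n]|/j .
\]
Since $n^{-1}\log Z_n\to\Psi$ almost surely, it follows that $\Psi>0$.\qed

\subsubsection{Proof of Theorem \ref{thm:lln} and of Corollaries \ref{cor:d1} and \ref{cor:transfer}}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
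With $\ell$ founders at $0$, put $\alpha=N_n(F)/(\ell Z_n)$ and $\beta=N_n/(\ell Z_n)$. Martingale increments are orthogonal. So by \eqref{eq:mto} and Lemma \ref{lem:fluct}, the variables $\alpha-Q^n(F)$ and $\beta-1$ have second moments at most $C_\omega/\ell$. Since $\alpha=\beta\mu_n(F)$ and $|\mu_n(F)|\le1$, we have $|\mu_n(F)-Q^n(F)|\le|\beta-1|+|\alpha-Q^n(F)|$. This proves the first item.

Now take one founder and an admissible sequence. By Lemma \ref{lem:fluct}, $\varepsilon_r=\sum_{s>r}D_s^*$ tends to $0$ almost surely. If $r_n>r$, then
\[
\Big|\frac{N_n(F_n)}{Z_n}-M^n_r(F_n)\Big|\le\varepsilon_r+\Big|\sum_{s=r_n}^nD_s^n(F_n)\Big| .
\]
The last term has second moment at most $C_\omega e^{-\Psi r_n/2}$, which is summable in $n$. Hence, almost surely, for every $r$,
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\Big|\frac{N_n(F_n)}{Z_n}-M_r^n(F_n)\Big|\le\varepsilon_r .
\end{equation}
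The same holds with $1$ in place of $F_n$. Since $|M_r^n(F_n)|\le M^n_r(1)$, we obtain on $\Surv$
\[
\limsup_{n\to\infty}\Big|\mu_n(F_n)-\frac{M^n_r(F_n)}{M^n_r(1)}\Big|\le\frac{2\varepsilon_r}{\inf_nN_n/Z_n}.
\]
The ratio $M^n_r(F_n)/M^n_r(1)$ is the mixture in the statement. The right-hand side tends to $0$ as $r\to\infty$, by Theorem \ref{thm:growth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:d1}]
By Proposition \ref{prop:ergo}, the finite sum $M_r^n(1)=\sum_{u\in V_r}Z_{r,n}(X^u)/Z_n$ converges as $n\to\infty$, for each $r$. By \eqref{eq:approx}, $N_n/Z_n$ converges almost surely. The $L^2$ convergence and the properties of $W$ follow from Theorem \ref{thm:growth}. By \eqref{eq:ergo}, $Q^n_{r,X^u}(F_n)-Q^n(F_n)\to0$ for each $u\in V_r$. The second item of Theorem \ref{thm:lln} then gives the strong law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
The first claim is contained in Theorem \ref{thm:growth}. By \eqref{eq:mto}, for $\varepsilon>0$,
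\[
\E\big[\mu_n(A_n^c)\mathbf 1_{\{\inf_kN_k/Z_k\ge\varepsilon\}}\big]\le\bE\big[\min(1,Q^n(A_n^c)/\varepsilon)\big]\xrightarrow[n\to\infty]{}0 .
\]
As $\varepsilon\to0$, the event in the indicator increases to $\Surv$, up to a null set.
\end{proof}

\section{Application to populations in a fluctuating fitness landscape}\label{sec:ex}

We first consider a continuous-time population of the kind studied in \cite{Mar}. The trait of each individual is a standard Brownian motion in $\R^d$. An individual with trait $x$ at time $t$ divides at rate $B(t,x)$ into two individuals with the same trait, and dies at rate $D(t,x)$. On the time interval $(k-1,k]$, the rates at $(t,x)$ are fixed measurable functions of $(t-k,\tau_x\omega_k)$. We assume that they are bounded by a deterministic constant and that $\bE\int_0^1(B+D)(t,0)\,dt>0$. We also assume that the net rate $B-D$ is twice continuously differentiable in $x$, with a deterministic bound on its Hessian. None of these bounds needs to be small.

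\begin{thm}\label{thm:bbm}
For this population observed at integer times, Theorems \ref{thm:growth} and \ref{thm:lln} and Corollary \ref{cor:transfer} hold in every dimension. If $d=1$ and $\Psi>0$, the conclusions of Corollary \ref{cor:d1} hold.
\end{thm}

\begin{proof}
Let $\Xi_{k,x}$ be the population at time $k$ that descends from one individual with trait $x$ at time $k-1$. Let $p$ be the standard Gaussian density, and let $(\beta_t)_{t\le1}$ be a Brownian bridge from $0$ to $0$. By the Feynman--Kac formula, the intensity of $\Xi_{k,x}$ has density
\[
P_k(x,y)=p(y-x)\,E_\beta\Big[\exp\int_0^1(B-D)\big(k-1+t,(1-t)x+ty+\beta_t\big)\,dt\Big].
\]
We take $m=1$. The ratio $P_k(x,y)/p(y-x)$ is bounded above and below. For each path $\beta$, the exponent has a bounded Hessian in $(x,y)$, and so does $\log p(y-x)$. By H\"older's inequality, $P_k$ is regular for a suitable $\kappa$. This is Assumption \ref{A}.

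By thinning, the population can be realized as a subset of a branching Brownian motion with a constant division rate and no deaths. Let $\bar N$ be the size of this larger population after one unit of time. Its genealogy is independent of the motions, so the Cauchy--Schwarz inequality gives
\[
\E^\omega[\Xi_{k,x}(g)^2]\le E[\bar N^2]\int p(y-x)g(y)^2dy .
\]
Hence Assumption \ref{B} holds with a constant $b$.

If $D$ vanishes almost everywhere on $(0,1]\times\R^d$, then $\theta=0$ everywhere. Otherwise, from any starting point, the founder has a positive probability of dying before time $1$ without dividing. Since the rates do not both vanish, $\PP(N_1=1)<1$. This is Assumption \ref{C}.

Finally, let $d=1$. Up to a constant factor, $P_k$ is the transition density of a killed Brownian motion. By the Karlin--McGregor formula \cite{KM}, the determinant $P_k(x,y)P_k(x',y')-P_k(x,y')P_k(x',y)$ is then, for $x<x'$ and $y<y'$, proportional to the density of two such independent motions that do not meet. It is therefore nonnegative, which is Assumption \ref{D}.
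\end{proof}

We now return to the model of the introduction, which allows rough and unbounded landscapes. Let $m_k(y)$ and $b_k(y)$ be the first and second moments of the offspring law $q_k(y)=q(\tau_y\omega_k)$. We assume that $m_k>0$, that $\bE[b_1(0)+1/m_1(0)]<\infty$, and that $q_1(0)$ is not almost surely the Dirac mass at $1$. We also assume that the mutation density $p$ is positive, is bounded by $Ce^{-c|z|}$ for some $c>0$, and that $\log p$ is $C^2$ with Hessian bounded below.

\begin{thm}
For this model, Theorems \ref{thm:growth} and \ref{thm:lln} and Corollary \ref{cor:transfer} hold in every dimension. If $d=1$, $p$ is log-concave and $\Psi>0$, the conclusions of Corollary \ref{cor:d1} hold.
\end{thm}

\begin{proof}
Assumption \ref{A} holds with $P_k(x,y)=p(y-x)$. The first inequality in Assumption \ref{B} is an equality, and $\max(m_k,m_k^2)\le b_k$. Assumption \ref{C} holds because $\theta(x)=\int p(y-x)\,q_1(y)(\{0\})\,dy$ and $p>0$. In dimension one, the concavity of $\log p$ gives Assumption \ref{D}.
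\end{proof}

For instance, one may take Gaussian or logistic mutations, and Poisson offspring with mean $m_k(y)=\exp(c+\sigma g_k(y))$. Here the $g_k$ are independent copies of any centred measurable stationary Gaussian field. The auxiliary process is the polymer at inverse temperature $\sigma$ and does not depend on $c$, while Jensen's inequality gives $\Psi\ge c$. Every strength of the disorder therefore occurs within the survival phase.

\end{document}
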